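\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\avg}{\mathcal{A}}
\newcommand{\pend}{\hfill\rule{0.2cm}{0.2cm}\par\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On the critical self-similar exponent for\\ the axisymmetric 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a self-similar singularity of the 3D incompressible Euler equations with a smooth axisymmetric profile cannot have the similarity exponent $\gamma=1/2$. This is the exponent of Leray's scaling, and the only one for which the circulation is scale invariant. More precisely, a $C^\infty$ axisymmetric profile with $\gamma=1/2$ is irrotational in every ball on whose boundary the self-similar transport field points outward. Hence it is constant if it grows sublinearly. No decay is required, and nothing is assumed about the stagnation set. The known bound $\gamma\ge 1/2$ thereby becomes strict. For real analytic profiles the conclusion extends to discretely self-similar solutions.

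\medskip
\noindent{\bf keywords:} Euler equations, self-similar blow-up, axisymmetric flow, Liouville theorem, stagnation curve
\end{abstract}

\section{Introduction}

This paper concerns the incompressible Euler equations
\begin{equation}\label{euler}
\partial_t v+v\cdot\nabla v=-\nabla p,\qquad \nabla\cdot v=0\qquad\text{in}\quad \R^3\times(-1,0),
\end{equation}
and their self-similar solutions
\begin{equation}\label{ansatz}
v(x,t)=(-t)^{\gamma-1}\,U\Big(\frac{x}{(-t)^{\gamma}}\Big),\qquad \gamma>0 .
\end{equation}
The profile $U=U(y)$ of such a solution satisfies
\begin{equation}\label{profile}
(1-\gamma)U+(\gamma y+U)\cdot\nabla U=-\nabla P,\qquad \nabla\cdot U=0 .
\end{equation}
Finite time singularities arising from smooth data have recently been constructed (see \cite{abc,zhe}), and self-similar profiles with H\"older continuous vorticity are known to exist \cite{elg,che,swzz}. It is not known whether \eqref{profile} has a smooth nonconstant solution of sublinear growth in $\R^3$, nor which exponents such a solution could have.

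The value $\gamma=1/2$ has a special place in this question. It is Leray's exponent for the Navier-Stokes equations, for which self-similar blow-up was excluded in \cite{nrs,tsa} by means of a maximum principle that depends on the viscosity. It is also the only exponent for which \eqref{ansatz} leaves the circulation invariant, and on this ground it has been proposed for singularities of the Euler equations (see e.g. \cite{pll}).

Most nonexistence theorems for \eqref{profile} rest on integrability of the profile, as in \cite{cha,cs}, or on the energy conserving scale $\gamma=2/5$, as in \cite{cw2}. For $\gamma=1/2$ the velocity criterion of Chae and Shvydkoy \cite{cs} asks for $U\in L^3(\R^3)$, which just misses the decay $|U|\sim|y|^{-1}$ dictated by the scaling. The result closest to ours is due to Constantin, Ignatova and Vicol \cite{civ}. They proved that a nontrivial axisymmetric $C^2$ profile with the natural behaviour at infinity has
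\begin{equation}\label{civbound}
\gamma\ge \frac12 ,
\end{equation}
and that equality must hold if the swirl is nonzero at a stagnation point of the self-similar flow. Whether equality can occur was left undecided. Ganeshram, Duruisseaux and Anandkumar \cite{gda} then reported a numerically computed approximate axisymmetric profile at the exponent $1/2$.

Our first result shows that equality cannot occur for smooth profiles. The statement is local. We write $B(R)=\{y\in\R^3\,:\,|y|<R\}$, and axisymmetry always refers to the $y_3$-axis, with swirl allowed.

\begin{thm}\label{thm1}
Let $\gamma=1/2$, and let $U$ be an axisymmetric $C^\infty$ solution of \eqref{profile} in a neighbourhood of $\overline{B(R)}$. Suppose that
\begin{equation}\label{outflow}
(\gamma y+U)\cdot y>0\qquad\text{on}\quad \partial B(R).
\end{equation}
Then $\nabla\times U=0$ in $B(R)$.
\end{thm}

\begin{cor}\label{cor1}
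Let $0<\gamma\le 1/2$, and let $U\in C^\infty(\R^3)$ be an axisymmetric solution of \eqref{profile}.
\begin{itemize}
\item[(i)] If $U(y)=o(|y|)$ as $|y|\to\infty$, then $U$ is constant.
\item[(ii)] If the solution \eqref{ansatz} satisfies
\begin{equation}\label{typeI}
\sup_{-1<t<0}\Big(\|v(t)\|_{L^2(B(1))}+(-t)\|\nabla v(t)\|_{L^\infty(B(1))}\Big)<+\infty,
\end{equation}
then $U=0$.
\end{itemize}
\end{cor}

The new case is $\gamma=1/2$; the range $\gamma<1/2$ goes back to \cite{civ}. In particular, no exact smooth profile with $\gamma=1/2$ and sublinear growth can lie behind a computation such as that of \cite{gda}. A centre that moves along the axis like a multiple of $(-t)^\gamma$ is covered as well, since it only translates $U$.

Sections 2 to 5 contain the proof of Theorem \ref{thm1}. Its local setting is in the spirit of the device by which Chae and Wolf \cite{cw1} localized the Type I criterion for \eqref{euler}. They pass to coordinates in which the boundary of a ball is an outflow boundary, so that the transport equations for the vorticity and its derivatives can be estimated without boundary data. Condition \eqref{outflow} says that $\partial B(R)$ is such a boundary. For $\gamma<1/2$ this is already enough, because the swirl $rU_\theta$ grows exponentially along the trapped backward trajectories. For $\gamma=1/2$ the swirl is a first integral. Studying its level lines, in the spirit of Arnold \cite{arn}, one finds that a nontrivial profile has whole curves of stagnation points in the meridian plane. These curves cannot leave the ball, and the difficulty is to show that they cannot end.

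For this we work on small squares around a stagnation point. There the outflow bounds the $n$-th derivative along the outgoing stream lines with a gain of $1/n$. Combined with the method of nested domains of Morrey and Nirenberg \cite{mn}, this shows that these lines are real analytic, although the profile need not be. Analyticity of stream lines is known for steady planar flows without stagnation \cite{ce,nad}; here it is needed across a degenerate stagnation point. An irrotational flow bordering such a line extends analytically across it, and this prolongs the stagnation curve. It remains possible that vorticity is carried to an end of the curve from elsewhere, and we exclude this by a topological argument.

\medskip
Our second result treats discretely self-similar solutions (cf. \cite{ct}). For these the profile in \eqref{ansatz} also depends periodically on $\tau=-\log(-t)$, and
\begin{equation}\label{dss}
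\partial_\tau U+(1-\gamma)U+(\gamma y+U)\cdot\nabla U=-\nabla P,\qquad \nabla\cdot U=0 .
\end{equation}

\begin{thm}\label{thm2}
Let $\gamma=1/2$, and let $U$ be a smooth axisymmetric solution of \eqref{dss} in a neighbourhood of $\overline{B(R)}\times\R$ which is periodic in $\tau$ and satisfies \eqref{outflow} for all $\tau$. Suppose that the fields $U(\cdot,\tau)$ have uniformly bounded holomorphic extensions to a fixed complex neighbourhood of $\overline{B(R)}$. Then $\nabla\times U=0$ in $B(R)\times\R$.
\end{thm}

Here the analyticity is a hypothesis, and the proof, given in Section 6, is short.

\begin{rem}
The strict inequality in \eqref{outflow} is needed. For every $h\in C^\infty_c(0,\infty)$ the field
\[
U=-\frac r2\,e_r+h(r)\,e_\theta+z\,e_z
\]
solves \eqref{profile} with $\gamma=1/2$, and $(\frac12y+U)\cdot y=\frac32z^2\ge0$. The example also shows that smooth profiles need not be analytic, and that curves of stagnation points do occur.
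\end{rem}

\begin{rem}
Section 2 uses only $U\in C^2$. It proves Theorem \ref{thm1} in this class under the additional assumption that the meridional flow has at most countably many stagnation points off the axis. Without that assumption we do not know whether finite smoothness suffices. We also leave open the case $\gamma=1/2$ without symmetry, and Theorem \ref{thm2} for profiles that are merely smooth.
\end{rem}

\section{Level lines of the swirl}

Let $(r,\theta,z)$ be the cylindrical coordinates of $y$, and write $U=U_re_r+U_\theta e_\theta+U_ze_z$. We set
\[
V=(V_r,V_z)=(\gamma r+U_r,\ \gamma z+U_z),\qquad \Gamma=rU_\theta,
\]
\[
\omega=\partial_zV_r-\partial_rV_z,\qquad \xi=\frac{\omega}{r}.
\]
We regard these as functions on the half disc $D$ and on its circular boundary $C$,
\[
D=\{r>0,\ r^2+z^2<R^2\},\qquad C=\{r>0,\ r^2+z^2=R^2\},
\]
and from now on $\nabla=(\partial_r,\partial_z)$. The functions $\Gamma$ and $\xi$ are bounded, and $\Gamma=0$ on the axis. The field $U$ is irrotational if and only if $\nabla\Gamma=0$ and $\omega=0$. The usual axisymmetric form of \eqref{euler} gives, for solutions of \eqref{dss},
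\begin{align}
&\partial_r(rV_r)+\partial_z(rV_z)=3\gamma r,\label{div}\\
&(\partial_\tau+V\cdot\nabla)\Gamma=(2\gamma-1)\Gamma,\label{swirl}\\
&(\partial_\tau+V\cdot\nabla)\xi+(1+\gamma)\xi=r^{-4}\partial_z(\Gamma^2).\label{vort}
\end{align}
The axis is invariant under the flow of $V$. Hence, by \eqref{outflow}, every trajectory of $V$ starting in $D\cup C$ exists for all earlier times and lies in $D$ at those times.

In the rest of this section, and in Sections 3 and 4, the hypotheses of Theorem \ref{thm1} are in force. Thus $\gamma=1/2$, nothing depends on $\tau$, and $V\cdot\nabla\Gamma=0$. If $O\subset D$ is the interior of a piecewise smooth Jordan curve in $D$, then \eqref{div} yields
\begin{equation}\label{flux}
\frac32\int_O r\,dr\,dz=\int_{\partial O} r\,V\cdot n .
\end{equation}

\begin{lem}\label{lem:irrot}
If $y\in D$ and $\nabla\Gamma(y)=0$, then $\omega(y)=0$.
\end{lem}

{\bf Proof}: Let $\Phi_\tau$, $\tau\le0$, be the flow of $V$. Differentiating $\Gamma\circ\Phi_\tau=\Gamma$, we see that $\nabla\Gamma$ vanishes along the backward trajectory of $y$. Hence \eqref{vort} gives $\xi(\Phi_\tau(y))=e^{-3\tau/2}\xi(y)$. Since $\xi$ is bounded, letting $\tau\to-\infty$ shows that $\xi(y)=0$. \pend

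Let $h\neq0$ be a regular value of $\Gamma$ on $\overline D$. A connected component of $\{\Gamma=h\}\cap\overline D$ will be called a {\em regular line}. Regular lines are compact and do not meet the axis, and any two of them are equal or disjoint.

\begin{lem}\label{lem:lines}
\begin{itemize}
\item[(i)] Every regular line $\ell$ is a smooth arc which lies in $D$ except for its two endpoints, and these belong to $C$.
\item[(ii)] The field $V$ has exactly one zero $q(\ell)$ on $\ell$. The backward trajectory of a point $y\in\ell$ runs through the part of $\ell$ between $y$ and $q(\ell)$, and converges to $q(\ell)$. Near $q(\ell)$ the zeros of $V$ form a smooth curve which crosses $\ell$ transversally.
\item[(iii)] Every open subset of $D$ in which $\nabla\Gamma\not\equiv0$ meets a regular line.
\end{itemize}
\end{lem}

{\bf Proof}: The field $V$ is tangent to $\ell$ and transversal to $C$. Hence $\ell$ is either a closed curve in $D$ or an arc as in (i). A closed curve would contradict \eqref{flux}.

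On the set where $\nabla\Gamma\ne0$ we may write
\begin{equation}\label{defX}
V=\beta X,\qquad X=r^{-1}(-\partial_z\Gamma,\ \partial_r\Gamma),
\end{equation}
with a smooth function $\beta$. Since $\nabla\cdot(rX)=0$, equation \eqref{div} becomes $X\cdot\nabla\beta=3/2$. Thus $\beta$ is strictly increasing along $\ell$, oriented by $X$. By \eqref{outflow} it is negative at the first endpoint and positive at the last one. This proves (ii), the curve of zeros being $\{\beta=0\}$.

Finally, $\Gamma$ maps an open set in which $\nabla\Gamma\not\equiv0$ onto a set containing an interval, so (iii) follows from Sard's theorem. \pend

A regular line $\ell$ divides $D$ into two domains. We denote by $G(\ell)$ the one whose closure does not meet the axis. If $\ell'$ is a regular line which meets $G(\ell)$, then $\ell'\cap\ell=\emptyset$, and therefore
\begin{equation}\label{nested}
G(\ell')\subset G(\ell),\qquad \overline{G(\ell')}\cap\ell=\emptyset .
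\end{equation}

Let $S$ be the closure in $D$ of the union of all nondegenerate smooth arcs in $D$ on which $V$ vanishes. Then $V=0$ on $S$, and $S$ has no isolated points. By Lemma \ref{lem:lines}, for every regular line $\ell$ the set $S$ contains $q(\ell)$ and coincides near this point with a curve transversal to $\ell$.

\section{Local estimate for the derivatives of all orders}

We first straighten the outgoing stream lines near a point $y_0\in S$. By \eqref{div} the matrix $\nabla V(y_0)$ has trace $3/2$. It is singular, because $y_0$ is not an isolated zero. Hence it has the eigenvalues $0$ and $3/2$. Let $e_0$ and $e_1$ be corresponding eigenvectors, and write $V=V^0e_0+V^1e_1$. Then $e_1\cdot\nabla V^1\ne0$ near $y_0$, and there the set $\{V^1=0\}$ is a smooth curve
\[
c(s)=y_0+se_0+k(s)e_1,\qquad k(0)=k'(0)=0 .
\]
We put $a(s)=V(c(s))$, and we denote by $\lambda(s)$ the eigenvalue of $\nabla V(c(s))$ close to $3/2$.

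\begin{lem}\label{lem:chart}
There exist $0<\var_0\le1$ and a smooth diffeomorphism $Y=Y(s,g)$ from a neighbourhood of $[-\var_0,\var_0]^2$ onto an open subset of $D$ such that $Y(s,0)=c(s)$ and
\begin{equation}\label{normal}
V(Y(s,g))=\lambda(s)\,g\,Y_g(s,g)+a(s).
\end{equation}
Moreover, with $E=\{s\in[-\var_0,\var_0]\,:\,c(s)\in S\}$, the following hold.
\begin{itemize}
\item[(i)] If $V(Y(s,g))=0$, then $g=0$.
\item[(ii)] If $s\in E$, then $a$ vanishes to infinite order at $s$, and $\lambda(s)=3/2$. Thus $V$ acts as $\frac32g\partial_g$ on the segment $Y(\{s\}\times[-\var_0,\var_0])$, and $\Gamma$ is constant on this segment.
\item[(iii)] For $0<\var\le\var_0$ the field $V$ points strictly out of $Y([-\var,\var]^2)$ across the sides $g=\pm\var$.
\end{itemize}
\end{lem}

{\bf Proof}: Lemma \ref{lem:fuchs} provides a smooth solution of \eqref{normal} with $Y(s,0)=c(s)$ and $Y_g(0,0)=e_1$. Since $Y_s(0,0)=e_0$, it is a diffeomorphism near the origin. The $e_1$-component of $a$ is zero and that of $Y_g$ is close to $1$, which gives (i).

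If $s\in E$, then $c(s)$ is not isolated in $S$. By (i), $s$ is an accumulation point of zeros of $a$, so all derivatives of $a$ vanish at $s$. The matrix $\nabla V(c(s))$ has the eigenvalues $0$ and $3/2$, as at every point of $S$. Together with $V\cdot\nabla\Gamma=0$ this gives (ii).

The $g$-component of $V$ in the coordinates $(s,g)$ equals $\lambda g+O(|a(s)|)$, and $a(s)=O(s^2)$. Hence (iii) holds if $\var_0$ is small. \pend

Let $s_*\in E$ and $\delta>0$ with $|s_*|+\delta\le\var_0$. We say that {\em condition $(H)$ holds at $s_*$ with radius $\delta$} if
\begin{equation}\label{condH}
\nabla\Gamma(Y(s,g))=0\qquad\text{whenever}\quad |s-s_*|\le\delta,\quad |g|\le\delta,\quad s\notin E .
\end{equation}
This means that the vorticity near $c(s_*)$ is carried by the stream lines which issue from the nearby points of $S$. The set $E$ may at this stage be very irregular. The next lemma is the main analytic step of the proof.

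\begin{lem}\label{lem:analytic}
If $(H)$ holds at $s_*$ with radius $\delta$, then $g\mapsto Y(s_*,g)$ and $g\mapsto V(Y(s_*,g))$ are real analytic for $|g|<\delta/2$.
\end{lem}

{\bf Proof}: We work on the square $Q=\{|s-s_*|\le\delta,\ |g|\le\delta\}$. Write $Y=(Y_1,Y_2)$, where $Y_1$ is the $r$-component, and set
\[
W=(W_1,W_2)=V\circ Y,\qquad \rho=\frac1{Y_1},\qquad J=\partial_sY_1\,\partial_gY_2-\partial_gY_1\,\partial_sY_2 .
\]
For functions on $Q$, the symbol $\nabla$ stands for $(\partial_s,\partial_g)$. We use the averaging operator
\[
\avg u(s,g)=\int_0^1u(s,tg)\,dt ,
\]
which inverts the outgoing transport operator $u\mapsto\partial_g(gu)$.

\medskip
{\em Step 1. A closed system.} Since $a(s)=W(s,0)$, equation \eqref{normal} can be written as
\begin{equation}\label{eqY}
Y_g=\lambda^{-1}\avg(W_g).
\end{equation}

By Lemma \ref{lem:chart}\,(ii) and \eqref{condH}, the function $\Gamma\circ Y$ is independent of $g$ in $Q$. Put $m(s)=\Gamma(c(s))^2$ and $\Theta=J\,\omega\circ Y$. We claim that
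\begin{equation}\label{eqTheta}
\Theta=-\frac23\,m'(s)\,\avg(\rho^3\partial_gY_1)\qquad\text{in}\quad Q .
\end{equation}
For $s\notin E$ both sides vanish, by \eqref{condH} and Lemma \ref{lem:irrot}. Let $s\in E$. In the coordinates $(s,g)$ the field $V$ has the components
\[
(\widetilde V^s,\widetilde V^g)=(0,\lambda g)+(\nabla Y)^{-1}a,
\]
and \eqref{div} reads
\[
\partial_s(JY_1\widetilde V^s)+\partial_g(JY_1\widetilde V^g)=\frac32JY_1 .
\]
As $a(s)=a'(s)=0$ and $\lambda(s)=3/2$, it follows that $JY_1$ does not depend on $g$ for this value of $s$. Next, $(\partial_z\Gamma^2)\circ Y=-m'\partial_gY_1/J$, so that \eqref{vort} becomes
\[
\frac32\,\partial_g(g\,\xi\circ Y)=-\frac{m'\,\partial_gY_1}{JY_1^4}.
\]
Multiplying by $JY_1$ we obtain $\frac32\partial_g(g\Theta)=-m'\rho^3\partial_gY_1$. Integration from $g=0$ gives \eqref{eqTheta}.

Finally, let $\zeta=Y_1+iY_2$, $w=W_1-iW_2$, and
\[
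Lu=\zeta_gu_s-\zeta_su_g .
\]
The chain rule gives $L(u\circ Y)=iJ\,(\partial_ru+i\partial_zu)\circ Y$, so $L$ is elliptic. By \eqref{div},
\[
(\partial_r+i\partial_z)(V_r-iV_z)=\frac32-\frac{V_r}{r}+i\omega .
\]
Together with \eqref{eqTheta} this yields
\begin{equation}\label{eqw}
Lw=iJ\Big(\frac32-\rho W_1\Big)+\frac23\,m'(s)\,\avg(\rho^3\partial_gY_1).
\end{equation}
The set $E$ no longer appears in \eqref{eqY} and \eqref{eqw}.

\medskip
{\em Step 2. A recursive inequality.} Let $N_n$ be the weighted H\"older seminorms of $\partial_g^n$ defined in \eqref{defN}. They are finite for every smooth function on $Q$, and for $n\ge1$ they vanish on functions of $s$ alone. Set
\[
b_n=N_n(\nabla W)+N_n(\nabla Y)+N_n(W)+N_n(\rho),\qquad n\ge1,
\]
and let $b_0$ be the same sum for $n=0$, increased by $1$. For $n\ge1$ put\[
M_n=\sum b_{k_1}b_{k_2}b_{k_3}b_{k_4},
\]
where the sum extends over all $0\le k_i\le n-1$ with $k_1+\dots+k_4\in\{n-1,n\}$. As $b_0\ge1$, the corresponding sums with fewer factors are also bounded by $M_n$. Below, $K$ denotes constants which may depend on the solution but not on $n$.

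From \eqref{A1}, \eqref{A2} and $\rho_g=-\rho^2\partial_gY_1$ we get
\begin{equation}\label{est1}
N_n(W)+N_n(\rho)\le KM_n .
\end{equation}
By \eqref{eqY} we have for $n\ge1$
\begin{align*}
\partial_g^nY_g&=\lambda^{-1}\int_0^1t^{n}(\partial_g^nW_g)(s,tg)\,dt,\\
\partial_g^nY_s&=\int_0^1t^{n-1}\big(\lambda^{-1}\partial_g^nW_s+(\lambda^{-1})'\partial_g^nW\big)(s,tg)\,dt .
\end{align*}
Hence \eqref{A3} and \eqref{est1} imply
\begin{equation}\label{est2}
N_n(\nabla Y)\le\frac Kn\,N_n(\nabla W)+KM_n .
\end{equation}

The right-hand side of \eqref{eqw} is a sum of products of at most four components of $\nabla Y$, $W$ and $\rho$. The coefficients depend only on $s$, and one of the products stands under $\avg$. We apply \eqref{A1} and \eqref{A3}, and separate the terms in which one factor receives all $n$ derivatives. In view of \eqref{est1} this gives
\[
N_n(Lw)\le KN_n(\nabla Y)+KM_n .
\]
The elliptic estimate \eqref{A4} and \eqref{est2} now yield
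\[
N_n(\nabla W)\le KN_n(\nabla Y)+KM_n\le\frac Kn\,N_n(\nabla W)+KM_n .
\]
For large $n$ the first term on the right is absorbed. Using \eqref{est1} and \eqref{est2} once more, we find $n_0\ge2$ such that
\begin{equation}\label{rec}
b_n\le KM_n\qquad\forall\,n\ge n_0 .
\end{equation}

\medskip
{\em Step 3. Induction.} We claim that for a sufficiently large $\Lambda\ge1$
\begin{equation}\label{ind}
b_n\le\Lambda^{n-1/2}(n+1)^{-2}\qquad\forall\,n\ge1 .
\end{equation}
For $n<n_0$ this holds if $\Lambda$ is large. Let $n\ge n_0$, and assume \eqref{ind} for all smaller indices. A term of $M_n$ with $k_1+\dots+k_4=n$ has at least two nonzero indices. Therefore every term of $M_n$ is at most $b_0^4\Lambda^{n-1}\prod_i(k_i+1)^{-2}$. Since
\[
\sum_{k_1+\dots+k_4=j}\ \prod_{i=1}^4(k_i+1)^{-2}\le K(j+1)^{-2},
\]
we deduce from \eqref{rec} that $b_n\le K_1\Lambda^{n-1}(n+1)^{-2}$, with $K_1$ independent of $n$ and $\Lambda$. This gives \eqref{ind} once $\Lambda\ge K_1^2$.

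Taking $d=\delta/2$ in \eqref{defN}, we conclude that
\[
|\partial_g^nY_g(s_*,g)|+|\partial_g^nW(s_*,g)|\le n!\,(2\Lambda/\delta)^n\qquad\forall\,|g|\le\delta/2,\quad n\ge1 ,
\]
and the lemma follows. \pend

\section{Continuation of the stagnation curves}

We keep the point $y_0\in S$ and the notation of Lemma \ref{lem:chart}.

\begin{lem}\label{lem:cont}
If $(H)$ holds at $s_*\in E$ with some radius $\delta$, then $s_*$ is an interior point of $E$.
\end{lem}

{\bf Proof}: Suppose not. Then there is $s'\notin E$ with $|s'-s_*|<\delta/2$. We assume $s'>s_*$, the other case being symmetric, and put $s_1=\max(E\cap[s_*,s'])$. Condition $(H)$ holds at $s_1$ with radius $\delta/2$. By Lemma \ref{lem:analytic} the curve $\mathcal L=\{Y(s_1,g)\,:\,|g|<\delta/4\}$ is analytic, and so is the restriction of $V$ to $\mathcal L$.

On the side $s_1<s<s'$ of $\mathcal L$ we have $\nabla\Gamma=0$. By Lemma \ref{lem:irrot} and \eqref{div}, the field $V$ solves there the linear system
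\begin{equation}\label{CR}
\partial_rV_r+\partial_zV_z+\frac{V_r}{r}=\frac32,\qquad \partial_zV_r-\partial_rV_z=0 .
\end{equation}
This system has analytic coefficients and no real characteristics. The Cauchy-Kovalevskaya theorem gives an analytic solution $\widehat V$ of \eqref{CR} in a full neighbourhood of $c(s_1)$ with $\widehat V=V$ on $\mathcal L$. By Holmgren's theorem, $\widehat V=V$ on the side $s\ge s_1$ near $c(s_1)$.

In particular $e_1\cdot\nabla\widehat V^1(c(s_1))\neq0$. Near $c(s_1)$ the set $\{\widehat V^1=0\}$ is therefore an analytic curve $\widehat c(s)=y_0+se_0+\widehat k(s)e_1$, and $\widehat c(s)=c(s)$ for $s\ge s_1$. The analytic function $\widehat V(\widehat c(s))$ thus coincides with $a(s)$ for $s\ge s_1$ close to $s_1$. By Lemma \ref{lem:chart}\,(ii) it vanishes to infinite order at $s_1$, and hence identically. So $V$ vanishes on an arc $c([s_1,s_2])$ with $s_2>s_1$. This arc belongs to $S$, which contradicts the choice of $s_1$. \pend

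\begin{lem}\label{lem:between}
Let $s_1<s_2$ belong to $E$, and let $E\cap(s_1,s_2)\neq\emptyset$. Then $[s_1,s_2]\subset E$.
\end{lem}

{\bf Proof}: We first show that $\nabla\Gamma=0$ on the open set
\[
O=Y\big(((s_1,s_2)\setminus E)\times(-\var_0,\var_0)\big).
\]
Otherwise, by Lemma \ref{lem:lines}\,(iii), some $y\in O$ lies on a regular line $\ell$. The sides $s=s_1$ and $s=s_2$ of the rectangle $Y([s_1,s_2]\times[-\var_0,\var_0])$ consist of trajectories, and the sides $g=\pm\var_0$ are outflow boundaries. Hence the backward trajectory of $y$ stays in this rectangle. Its limit $q(\ell)$ belongs to $S$, so $q(\ell)=c(s')$ for some $s'\in E$.

The swirl is constant on the segment $s=s'$. This segment is therefore a part of $\ell$, and it contains $q(\ell)$ in its interior. Consequently the backward trajectory of $y$ meets the segment. By Lemma \ref{lem:chart}\,(ii), a trajectory which meets the segment stays on it as long as it remains in the rectangle. Thus $y$ lies on the segment, contrary to $y\in O$.

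It follows that $(H)$ holds, with a small radius, at every point of $E\cap(s_1,s_2)$. By Lemma \ref{lem:cont} this set is open. It is also nonempty and closed in $(s_1,s_2)$, which proves the assertion. \pend

\begin{lem}\label{lem:ends}
After replacing $e_0$ by $-e_0$ if necessary, one of the following holds.
\begin{itemize}
\item[(i)] Near $y_0$ the set $S$ coincides with the curve $c$.
\item[(ii)] Near $y_0$ the set $S$ coincides with $\{c(s)\,:\,s\le0\}$, and for every $0<\var\le\var_0$ the set $Y((0,\var)\times(-\var,\var))$ meets a regular line.
\end{itemize}
\end{lem}

{\bf Proof}: If $E$ has points on both sides of $0$, then Lemma \ref{lem:between} gives (i). Otherwise we may assume $E\subset[-\var_0,0]$. Since $0$ is not isolated in $E$, Lemma \ref{lem:between} shows that $E$ contains an interval $[s_1,0]$ with $s_1<0$. If $Y((0,\var)\times(-\var,\var))$ met no regular line, then $\nabla\Gamma$ would vanish on this set by Lemma \ref{lem:lines}\,(iii). Then $(H)$ would hold at $0$, and $0$ would be an interior point of $E$ by Lemma \ref{lem:cont}. This contradiction proves (ii). \pend

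Thus $S$ is a smooth one-dimensional manifold with boundary. Its boundary points are the points of type (ii), and we call them the {\em ends} of $S$.

\section{Proof of Theorem \ref{thm1}}

It suffices to show that there is no regular line. Indeed, then $\nabla\Gamma=0$ in $D$ by Lemma \ref{lem:lines}\,(iii), and $\omega=0$ by Lemma \ref{lem:irrot}. Assume, on the contrary, that regular lines exist.

\medskip
{\em Step 1. Choice of an outermost end.} Let $\ell$ be a regular line. The only zero of $V$ on $\partial G(\ell)$ is $q(\ell)$, and there $S$ crosses $\ell$ transversally. By Lemma \ref{lem:ends}, the set $S\cap\overline{G(\ell)}$ is a compact one-dimensional manifold whose boundary consists of $q(\ell)$ and of the ends lying in $G(\ell)$. In particular, the number of these ends is finite. We fix $\ell$ so that this number is as small as possible.

Let $\Sigma$ be the component of $S\cap\overline{G(\ell)}$ which contains $q(\ell)$. It is a smooth arc joining $q(\ell)$ to an end $y_0\in G(\ell)$. We claim that
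\begin{equation}\label{onSigma}
q(\ell')\in\Sigma\qquad\text{for every regular line $\ell'$ which meets $G(\ell)$.}
\end{equation}
Otherwise $\Sigma$ does not meet $\partial G(\ell')$, since $q(\ell')$ is the only zero of $V$ on this boundary. The set $\Sigma$ is connected, and by \eqref{nested} its point $q(\ell)$ lies outside $\overline{G(\ell')}$. Hence $y_0\notin G(\ell')$. As $G(\ell')\subset G(\ell)$, the domain $G(\ell')$ contains fewer ends than $G(\ell)$, which is impossible.

\medskip
{\em Step 2. A closed curve.} Let $Y$ be the chart at $y_0$, oriented as in Lemma \ref{lem:ends}\,(ii). For small $\var>0$ the rectangle
\[
T_\var=Y([0,\var]\times[-\var,\var])
\]
lies in $G(\ell)$, and $T_\var\cap S=\{y_0\}$. By Lemma \ref{lem:ends} its interior meets a regular line $\ell'$, and $q'=q(\ell')$ lies on $\Sigma$ by \eqref{onSigma}. The point $q'$ is not an end. Therefore $q'\neq y_0$ and $q'\notin T_\var$.

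We follow $\ell'$ from $q'$ towards a point of $T_\var$, and denote by $y_1$ the first point of $T_\var$ that we reach. The open subarc of $\ell'$ between $q'$ and $y_1$ is the backward trajectory of $y_1$. The point $y_1$ does not lie on the side $s=0$, because backward trajectories on that side converge to $y_0$. Nor does it lie on a side $g=\pm\var$ with $0<s<\var$, because by Lemma \ref{lem:chart}\,(iii) its backward trajectory would then enter $T_\var$. Hence $y_1=Y(\var,g_1)$ with $|g_1|\le\var$.

Consider the closed curve formed by
\begin{itemize}
\item[(a)] the subarc of $\ell'$ from $q'$ to $y_1$,
\item[(b)] the segment $s=\var$ from $y_1$ to $c(\var)$, which may reduce to a point,
\item[(c)] the segment $g=0$ from $c(\var)$ to $y_0$,
\item[(d)] the subarc of $\Sigma$ from $y_0$ to $q'$.
\end{itemize}
The arc (a) meets $T_\var$ only at $y_1$, the arc (d) meets $T_\var$ only at $y_0$, and $\ell'\cap\Sigma=\{q'\}$. Thus we have a piecewise smooth Jordan curve in $D$. Let $O$ be its interior.

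\medskip
{\em Step 3. Comparison of volume and flux.} The curve meets the interior of $T_\var$ only along the segment (c). Hence $O$ contains one of the two open halves into which this segment divides the interior of $T_\var$. It follows that
\[
\int_Or\,dr\,dz\ge K_2\,\var^2
\]
with $K_2>0$ independent of $\var$.

On the other hand, $V\cdot n=0$ on (a) and (d). By \eqref{normal} we have $|V\cdot n|\le|a(\var)|$ on (b), since $Y_g$ is tangent to this segment, and we have $V=a(s)$ on (c). As $a(s)=O(s^2)$, and as (b) and (c) have length $O(\var)$,
\[
\Big|\int_{\partial O}r\,V\cdot n\Big|\le K_3\,\var^3
\]
with $K_3$ independent of $\var$. For small $\var$ the last two inequalities contradict \eqref{flux}. Theorem \ref{thm1} is proved. \pend

{\bf Proof of Corollary \ref{cor1}}: (i) Condition \eqref{outflow} holds for all large $R$. If $\gamma=1/2$, then $\nabla\times U=0$ in $\R^3$ by Theorem \ref{thm1}. If $\gamma<1/2$, we argue with the circulation, as in \cite{civ}. By \eqref{swirl}, $\Gamma$ is multiplied by $e^{(1-2\gamma)|\tau|}$ along backward trajectories. These stay in $D$, so $\Gamma=0$. Then \eqref{vort} gives $\xi=0$ in the same way. In both cases $U$ is harmonic and of sublinear growth, and hence constant.

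(ii) The Gagliardo-Nirenberg inequality and \eqref{typeI} give
\[
\|v(t)\|_{L^\infty(B(1))}\le K\|v(t)\|_{L^2(B(1))}+K\|v(t)\|_{L^2(B(1))}^{2/5}\|\nabla v(t)\|_{L^\infty(B(1))}^{3/5}\le K(-t)^{-3/5}.
\]
For $|y|\ge1$ choose $t$ with $(-t)^\gamma|y|=1/2$. Then \eqref{ansatz} yields $|U(y)|\le K|y|^{1-2/(5\gamma)}$. By (i), $U$ is constant. Since $\gamma<1$, the $L^2$ bound in \eqref{typeI} forces this constant to be zero. \pend

\section{Proof of Theorem \ref{thm2}}

Let $\tau_0>0$ be a period of $U$. Let $\Psi:D\cup C\to D$ send the position of a trajectory of $V$ at time $0$ to its position at time $-\tau_0$. By our hypothesis, $\Psi$ is a real analytic diffeomorphism onto its image. According to \eqref{div} it multiplies the measure $r\,dr\,dz$ by $\mu=e^{-3\tau_0/2}<1$. According to \eqref{swirl}, the function $\Gamma_0=\Gamma(\cdot,0)$ satisfies $\Gamma_0\circ\Psi=\Gamma_0$. If $X$ denotes the field \eqref{defX} formed with $\Gamma_0$, these two facts give
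\begin{equation}\label{contract}
(\nabla\Psi)X=\mu\,X\circ\Psi .
\end{equation}

Suppose that $\Gamma_0\not\equiv0$ in $D$. By Sard's theorem, $\Gamma_0$ takes in $D$ a value $h\ne0$ which is regular both for $\Gamma_0$ and for its restriction to $C$. The set $\{\Gamma_0=h\}\cap\overline D$ has finitely many components, each of which is a closed curve or an arc with endpoints on $C$. Since $\Psi$ maps components into components, some iterate $F=\Psi^j$ maps a component $\ell$ into itself.

We measure length on $\ell$ by the time parameter of the flow of $X$. By \eqref{contract}, the map $F$ multiplies this length by $\mu^j$. An injective continuous map of a circle into itself is onto, so $\ell$ is an arc. Moreover, $F$ has exactly one fixed point $q$ on $\ell$, and $q\in D$. Near $q$ we take $\Gamma_0$ as one of two coordinates. The equation $F(y)=y$ then reduces to one scalar equation, whose derivative along $\ell$ is $\mu^j-1\ne0$. Hence the fixed points of $F$ near $q$ form a curve which crosses $\ell$ transversally.

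Now let $y_0\in D$ be any fixed point of $F$ which is not isolated. Then $1$ is an eigenvalue of $\nabla F(y_0)$, and $\det\nabla F(y_0)=\mu^j$. Therefore $\nabla F(y_0)-I$ has rank one, and one component of the equation $F(y)-y=0$ defines an analytic curve through $y_0$. The other component is analytic on this curve and has a nonisolated zero, so it vanishes identically. Thus the fixed points near $y_0$ form an arc with $y_0$ in its interior.

Define $G(\ell)$ as in Section 2. The only fixed point of $F$ on $\partial G(\ell)$ is $q$. Hence the nonisolated fixed points of $F$ in $\overline{G(\ell)}$ form a compact one-dimensional manifold with exactly one boundary point. No such manifold exists, and so $\Gamma_0\equiv0$.

Since the origin of $\tau$ is arbitrary, $\Gamma\equiv0$. By \eqref{vort}, the quantity $e^{3\tau/2}\xi$ is then constant along trajectories. As $\xi$ is bounded and backward trajectories stay in $D$, we conclude that $\xi\equiv0$. \pend

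\appendix
\section{Two auxiliary lemmas}

The first lemma is a version of the strong unstable manifold theorem with a parameter. We include the proof because we need infinite smoothness in a fixed neighbourhood.

\begin{lem}\label{lem:fuchs}
Let $V$ be a smooth planar vector field and $c(s)$ a smooth curve, and put $A(s)=\nabla V(c(s))$. Assume that $A(0)$ has the eigenvalues $0$ and $3/2$. Let $\lambda(s)$ be the eigenvalue of $A(s)$ close to $3/2$, and let $e(s)$ be a corresponding eigenvector depending smoothly on $s$. Then there is a smooth map $Y$, defined near $(0,0)$, such that
\[
\lambda\,g\,Y_g=V(Y)-V(c),\qquad Y(s,0)=c(s),\qquad Y_g(s,0)=e(s).
\]
\end{lem}

{\bf Proof}: By Taylor's formula, $V(c+gu)=V(c)+gAu+g^2f(s,g,u)$ with a smooth function $f$. For $Y=c+ge+g^2Z$ the equation becomes
\[
gZ_g+(2I-A/\lambda)Z=\lambda^{-1}f(s,g,e+gZ).
\]
It is satisfied by every smooth solution of
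\begin{equation}\label{inteq}
Z(s,g)=\lambda^{-1}\int_0^1t^{\,I-A/\lambda}f\big(s,tg,e+tgZ(s,tg)\big)\,dt .
\end{equation}
The eigenvalues of $I-A/\lambda$ are $0$ and a number close to $1$. Hence the matrix $t^{\,I-A/\lambda}$ and all its $s$-derivatives are integrable in $t$. We treat $(s,g)$ as parameters and look for $\eta\in C([0,1];\R^2)$ with
\[
\eta(\sigma)=\lambda^{-1}\int_0^1t^{\,I-A/\lambda}f\big(s,t\sigma g,e+t\sigma g\,\eta(t\sigma)\big)\,dt .
\]
The right-hand side is a smooth function of $(s,g,\eta)$. For $g=0$ it depends neither on $\eta$ nor on $\sigma$. The implicit function theorem gives a locally unique solution $\eta_{s,g}$, which depends smoothly on $(s,g)$. By uniqueness, $\eta_{s,g}(\sigma)=\eta_{s,\sigma g}(1)$. Therefore $Z(s,g)=\eta_{s,g}(1)$ is a smooth solution of \eqref{inteq}. \pend

Next, let $0<\delta\le1$, and for $0\le d<\delta$ let
\[
Q_d=\{|s-s_*|\le\delta-d,\ |g|\le\delta-d\},\qquad Q=Q_0 .
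\]
For a smooth function $u$ on $Q$, for $h>0$ and for $n\ge0$ we define
\[
\|u\|_{d,h}=\sup_{Q_d}|u|+h^{1/2}[u]_{C^{0,1/2}(Q_d)},
\]
\begin{equation}\label{defN}
N_n(u)=\frac1{n!}\sup_{0<d<\delta}d^{\,n}\,\|\partial_g^nu\|_{d,\,d/(n+1)} .
\end{equation}
For vectors and matrices we sum over the components.

\begin{lem}\label{lem:norms}
Let $u,\widetilde u$ be smooth on $Q$. Let $\zeta:Q\to\mathbb C$ be a smooth diffeomorphism onto its image, and let $Lu=\zeta_gu_s-\zeta_su_g$. Then
\begin{align}
&N_n(u\widetilde u)\le\sum_{k=0}^nN_k(u)N_{n-k}(\widetilde u),\qquad n\ge0,\label{A1}\\
&N_n(u)\le N_{n-1}(u_g),\qquad n\ge1,\label{A2}\\
&\|u(s,tg)\|_{d,h}\le\|u\|_{d,h}\quad(0\le t\le1),\qquad N_n(\avg u)\le\frac{N_n(u)}{n+1}.\label{A3}
\end{align}
Moreover, there is a constant $K$, independent of $u$ and of $n\ge1$, such that
\begin{equation}\label{A4}
N_n(\nabla u)\le K\Big(N_n(Lu)+\sum_{k=1}^nN_k(\nabla\zeta)N_{n-k}(\nabla u)+N_{n-1}(\nabla u)\Big).
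\end{equation}
\end{lem}

{\bf Proof}: The norm $\|\cdot\|_{d,h}$ is submultiplicative and nondecreasing in $h$. This gives \eqref{A1}, by the Leibniz rule, and also \eqref{A2}. The map $(s,g)\mapsto(s,tg)$ sends each $Q_d$ into itself and does not increase distances. Since $\partial_g^n\avg u=\int_0^1t^n(\partial_g^nu)(s,tg)\,dt$, we obtain \eqref{A3}.

Up to a nonvanishing factor, $L$ is the Cauchy-Riemann operator in the coordinate $\zeta$. The interior Schauder estimate \cite{dn} states that for concentric discs $B_{h/2}\subset B_h\subset Q$
\begin{align*}
&\sup_{B_{h/2}}|\nabla u|+h^{1/2}[\nabla u]_{C^{0,1/2}(B_{h/2})}\\
&\qquad\le K\Big(\sup_{B_h}|Lu|+h^{1/2}[Lu]_{C^{0,1/2}(B_h)}+h^{-1}\sup_{B_h}|u|\Big),
\end{align*}
with $K$ independent of the discs. We apply it to all discs with centre in $Q_d$, and we estimate the difference quotients of points at distance at least $h/2$ by the supremum. For $0<h\le d$ this gives
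\begin{equation}\label{schauder}
\|\nabla u\|_{d,h}\le K\Big(\|Lu\|_{d-h,h}+h^{-1}\sup_{Q_{d-h}}|u|\Big).
\end{equation}
We use \eqref{schauder} for $\partial_g^nu$ with $h=d/(n+1)$, and multiply by $d^n/n!$. With $d'=d-h$ we have $h\le2d'/(n+1)$ and $(d/d')^n\le3$. Furthermore,
\[
L\partial_g^nu=\partial_g^nLu-\sum_{k=1}^n\binom nk\big(\partial_g^k\zeta_g\,\partial_g^{n-k}u_s-\partial_g^k\zeta_s\,\partial_g^{n-k}u_g\big).
\]
Hence the first term on the right of \eqref{schauder} is bounded by the first two terms on the right of \eqref{A4}. For the second term we have
\[
\frac{d^n}{n!}\,\frac{n+1}{d}\,\sup_{Q_{d'}}|\partial_g^{n-1}u_g|\le6N_{n-1}(u_g).
\]
Taking the supremum over $d$ yields \eqref{A4}. \pend

\end{document}
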